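\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\n}{{\rm n}}

\begin{document}

\title[Change of variables for Gauss mass transport]{A short proof of the change of variables formula for Gauss mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a function with convex sublevel sets, let $\n$ be their outer
normal, and suppose that $T=\varphi\cdot\n$ takes one absolutely continuous
probability measure to another. We give a short proof of Kolesnikov's change of
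variables formula for $T$. The injectivity of $T$ and the nonvanishing of
$\nabla\varphi$ are the two first order conditions at the minimum of one explicit
function. The formula then follows by computing the area of level sets in two ways.
The associated parabolic Monge--Amp\`ere equation is obtained as a corollary.
\end{abstract}

\maketitle

\noindent Keywords: Gauss mass transport, change of variables, Gauss curvature,
support function, parabolic Monge--Amp\`ere equation.

\section{Introduction}

This note concerns transformations of measures of the form
$$
T(x)=\varphi(x)\cdot \n(x),
$$
where the sets $A_t=\{\varphi\le t\}\subset\R^d$ are convex and $\n(x)$ is an outer
unit normal to $A_{\varphi(x)}$ at $x$. Bogachev and Kolesnikov \cite{BoKo} showed
that a probability measure $\mu=\rho_0\,dx$ on a convex body can be sent to a
probability measure $\nu=\rho_1\,dx$ on a ball by an essentially unique mapping of
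this kind, provided that the densities are positive. It is called the Gauss mass
transport. When $\varphi$ is smooth, its level sets move by a Gauss curvature flow.

The main theorem of Kolesnikov's paper \cite{Kol} states that, with no smoothness
assumptions,
\begin{equation}\label{main}
K\,|D_a\varphi|\,\varphi^{d-1}\,\rho_1(T)=\rho_0\qquad\mu\mbox{-almost everywhere}.
\end{equation}
Here $K(x)$ is the Gauss curvature of $\partial A_{\varphi(x)}$ at $x$, and
$D_a\varphi$ is the density of the absolutely continuous part of the distributional
gradient. This is a parabolic counterpart of McCann's formula \cite{McCann} for
gradients of convex functions. Formulae of this type can often be deduced from the
area formula for approximately differentiable maps \cite[Section 5.5]{AGS}. That
route is closed here, because $T$ may fail to be approximately differentiable
(Example \ref{ex}). One has to work level by level, and the difficulty is to show
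that $\mu$ does not charge the set where $D_a\varphi=0$ and $K=\infty$.

In \cite{Kol}, which contains the only earlier proof known to us, this is done by
first establishing a parabolic Monge--Amp\`ere equation for $T^{-1}$. The inverse,
supplied by \cite{BoKo}, is written in a chart as a composition of two mappings.
The intermediate measure is shown to be absolutely continuous by disintegration and
Legendre duality, and McCann's theorem is applied to each factor. Another
application of McCann's theorem gives a change of variables for the Gauss map, and
the coarea formula completes the argument.

Our purpose is to replace everything before that last step by one observation.
Let $H(r,\cdot)$ be the support function of $A_r$. Then
$$
F(p,\xi)=H(\varphi(p),\xi)-\langle p,\xi\rangle\ge0,\qquad F(x,\n(x))=0,
$$
so both partial gradients of $F$ vanish at $(x,\n(x))$:
$$
\nabla_\xi H=x,\qquad H_r\,\nabla\varphi=\n .
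$$
The derivatives of $H$ exist at $T(x)$ for $\mu$-almost all $x$, simply because $H$
is convex in $\xi$, monotone in $r$, and $\nu$ has a density. The first equation
inverts $T$. The second shows that $\nabla\varphi\ne0$, which removes the difficulty.
After this, \eqref{main} follows from the ordinary area and coarea formulae. We use
neither McCann's theorem nor any result of \cite{BoKo} or \cite{Kol}.

The ingredients have a history. Integration over the levels of $\varphi$ and the
use of the finiteness of $H_r$ are taken from \cite{Kol}. There the identity
$|D_a\varphi|=1/H_r(T)$ is the last corollary of the change of variables formulae,
whereas we prove it first. For smooth functions this identity is well known, see
\cite{LS} and \cite[Section 3.3]{BS}. Differentiating $F$ at its minimum is the
envelope argument familiar from mathematical economics \cite{Sil}. For the area
formula applied to the Gauss map of a nonsmooth convex body and to its inverse,
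see Hug \cite{Hug}.

Section 2 fixes the setting and recalls three classical theorems. Section 3
contains the whole proof of \eqref{main}. In Section 4 we deduce the other forms of
the formula given in \cite{Kol} and present the example.

\section{Setting and basic properties}

Let $d\ge2$. We write $\Hd$ for the $(d-1)$-dimensional Hausdorff measure, $S^{d-1}$
for the unit sphere, and $D_\theta$, $D^2_\theta$ for the spherical gradient and
Hessian. Our standing assumptions are these.
\begin{itemize}
\item[A1)] $\mu=\rho_0\,dx$ and $\nu=\rho_1\,dx$ are probability measures, with finite
Borel densities, on a compact convex set $A\subset\R^d$ and on $B_R=\{|y|\le R\}$,
respectively.
\item[A2)] $\varphi\colon A\to[0,R]$ is a Borel function and every set
$A_t=\{\varphi\le t\}$ is convex.
\item[A3)] $\n\colon A\to S^{d-1}$ is Borel, the mapping $T=\varphi\cdot\n$ sends $\mu$
to $\nu$, and for $\mu$-almost all $x$ the vector $\n(x)$ is an outer normal:
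\begin{equation}\label{normal}
\langle p-x,\n(x)\rangle\le0\quad\mbox{for all } p\in A_{\varphi(x)}.
\end{equation}
\end{itemize}
The densities may vanish and $\varphi$ need not be continuous. Since $\varphi$ is
bounded and the perimeters of the convex sets $A_t$ do not exceed that of $A$, we have
$\varphi\in BV({\rm Int}\,A)$, see \cite[Theorem 3.40]{AFP}.

Besides Lebesgue's theorem on monotone functions, we need the following facts.

\medskip
\noindent{\bf Alexandrov's theorem} (see \cite[Theorems 1.1, 1.2]{ACH}).
{\it A convex function $h\colon\R^d\to\R$ has a second order Taylor expansion at
almost every $\xi$, with a symmetric matrix $D^2_ah(\xi)\ge0$. At each such $\xi$,
$$
\nabla h(\eta)=\nabla h(\xi)+D^2_ah(\xi)(\eta-\xi)+o(|\eta-\xi|)
$$
as $\eta\to\xi$ through points where $h$ is differentiable.}

\medskip
\noindent{\bf Area formula.}
{\it Let $\omega\subset S^{d-1}$ be a Borel set. Let $g\colon\omega\to\R^d$ be
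injective and differentiable along $\omega$ at every $\theta\in\omega$, with
differential $L(\theta)\colon\theta^\perp\to\R^d$. Then
$\Hd(g(\omega))=\int_\omega\sqrt{\det L^*L}\;d\Hd$.}

\medskip
This is the formula for Lipschitz maps \cite[3.2.20]{Fed}, since $\omega$ splits into
countably many Borel sets on which $g$ is Lipschitz.

A function is {\it approximately differentiable} at $x$ if it is differentiable at
$x$ along a set having density one at $x$. Its approximate gradient is denoted by
$\nabla$.

\medskip
\noindent{\bf Coarea formula.}
{\it Let $\Omega\subset\R^d$ be open and $f\in BV(\Omega)$. There is a Borel set
$\Omega_f\subset\Omega$ of full Lebesgue measure on which $f$ is approximately
differentiable, $\nabla f=D_af$, and
$$
\int_E|\nabla f|\,dx=\int_\R\Hd(E\cap\{f=t\})\,dt
\quad\mbox{for all Borel } E\subset\Omega_f .
$$}

The differentiability statement is \cite[Theorem 3.83]{AFP}. By \cite[3.1.16]{Fed},
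almost all of $\Omega$ then splits into countably many compact sets on which $f$
agrees with $C^1$ functions, and \cite[3.2.11]{Fed} applies to each of them.

\medskip
Put $r_0=\inf\varphi$ and, whenever $A_r\neq\emptyset$,
$$
H(r,\xi)=\sup_{p\in A_r}\langle p,\xi\rangle,\qquad\xi\in\R^d .
$$
This function is nondecreasing in $r$, and convex and $1$-homogeneous in $\xi$.
Let $Y$ be the set of points $y=r\theta$, with $r_0<r<R$ and $\theta\in S^{d-1}$, such
that $H(\cdot,\theta)$ has a finite derivative $H_r$ at $r$ and $H(r,\cdot)$ has a
second order Taylor expansion at $\theta$. Both conditions can be tested on rational
increments, so $Y$ and the derivatives of $H$ on $Y$ are Borel. Apply Lebesgue's
theorem on each ray, Alexandrov's theorem and homogeneity on each sphere, and then
Fubini's theorem. It follows that $Y$ contains almost every point of the annulus
$\{r_0<|y|<R\}$. As $|T|\ge r_0$ and $\nu$ has a density, we obtain
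\begin{equation}\label{Y}
\nu(Y)=1 .
\end{equation}

For $y=r\theta\in Y$ define
$$
S(y)=\nabla_\xi H(r,\theta),\qquad
Q(y)=(D^2_\xi)_aH(r,\theta)\big|_{\theta^\perp}.
$$
By homogeneity the Hessian annihilates $\theta$, so $Q(y)$ is a nonnegative symmetric
operator on $\theta^\perp$. In spherical notation, $S=H\theta+D_\theta H$ and
$Q=H\cdot{\rm Id}+(D^2_\theta)_aH$. We define curvature as in \cite{Kol}.
Remark \ref{graph} compares this with the definition by graphs.

\begin{definition}
Suppose that $\n(x)$ is the only outer unit normal to $A_{\varphi(x)}$ at $x$, that
$T(x)\in Y$, and that $\det Q(T(x))>0$. Then the Gauss curvature of
$\partial A_{\varphi(x)}$ at $x$ is $K(x)=1/\det Q(T(x))$.
\end{definition}

\section{Change of variables}

By A3), \eqref{Y} and the coarea formula, there is a Borel set
$G\subset({\rm Int}\,A)_\varphi$ with $\mu(G)=1$ such that every $x\in G$ satisfies
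\eqref{normal}, $T(x)\in Y$ and $\rho_1(T(x))>0$.

\begin{lemma}\label{fermat}
Let $x\in G$, $r=\varphi(x)$ and $\theta=\n(x)$. Then
\begin{equation}\label{two}
S(T(x))=x,\qquad H_r(r,\theta)\,\nabla\varphi(x)=\theta .
\end{equation}
In particular, $T$ is injective on $G$ and $\nabla\varphi(x)\ne0$. Moreover, $\theta$ is
the only outer unit normal to $A_r$ at $x$.
\end{lemma}

\begin{proof}
Every $p\in A$ belongs to $A_{\varphi(p)}$, so
$$
F(p,\xi)=H(\varphi(p),\xi)-\langle p,\xi\rangle\ge0 .
$$
By \eqref{normal}, $F(x,\theta)=0$. Thus $F(x,\cdot)$ is minimal at $\theta$, and its
gradient $S(r\theta)-x$ there is zero. Likewise $F(\cdot,\theta)$ is minimal at $x$. By
the chain rule,
$$
0\le F(p,\theta)=\bigl\langle H_r(r,\theta)\nabla\varphi(x)-\theta,\;p-x\bigr\rangle+o(|p-x|)
$$
as $p\to x$ along a set of density one. Such a set meets every open cone with vertex
$x$ arbitrarily close to $x$, so the linear term vanishes. This proves \eqref{two}.

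Finally, if $\theta'$ is any outer unit normal to $A_r$ at $x$, then $\varphi(p)>r$
whenever $\langle p-x,\theta'\rangle>0$. Hence $\langle\nabla\varphi(x),v\rangle\ge0$
whenever $\langle v,\theta'\rangle>0$, which forces
$\theta'=\nabla\varphi(x)/|\nabla\varphi(x)|$.
\end{proof}

\begin{theorem}\label{thm}
{\bf (Change of variables for $\varphi$)}
Assume {\rm A1)--A3)}. For $\mu$-almost all $x$ the curvature $K(x)$ is defined,
$0<K(x)<\infty$, and
$$
K(x)\,|D_a\varphi(x)|\,\varphi(x)^{d-1}\,\rho_1(T(x))=\rho_0(x).
$$
\end{theorem}

\begin{proof}
Let $E\subset G$ be a Borel set. By Lemma \ref{fermat}, $T$ is a bijection of $E$
onto the Borel set $T(E)=\{y\in Y\colon S(y)\in E,\ T(S(y))=y\}$, and $S$ is its
inverse. So for each $t\in(r_0,R)$ the mapping
$\theta\mapsto S(t\theta)=\nabla_\xi H(t,\theta)$ is a bijection of
$$
\omega_t=\{\theta\in S^{d-1}\colon t\theta\in T(E)\}
$$
onto $E\cap\{\varphi=t\}$. By Alexandrov's theorem its differential is $Q(t\theta)$.
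The area formula gives
$$
\Hd(E\cap\{\varphi=t\})=\int_{\omega_t}\det Q(t\theta)\,d\Hd(\theta).
$$
Integrate in $t$, using the coarea formula on the left and polar coordinates on the
right:
$$
\int_E|\nabla\varphi|\,dx=\int_{T(E)}\frac{\det Q(y)}{|y|^{d-1}}\,dy
=\int_E\frac{\det Q(T)}{\varphi^{d-1}\rho_1(T)}\,\rho_0\,dx .
$$
The last equality holds because $dy=d\nu/\rho_1$ on $T(E)$, $\nu=\mu\circ T^{-1}$ and
$G\cap T^{-1}(T(E))=E$. Since $E$ is arbitrary,
$$
|\nabla\varphi|\,\varphi^{d-1}\rho_1(T)=\rho_0\det Q(T)
\quad\mbox{almost everywhere on } G.
$$
The left-hand side is positive by Lemma \ref{fermat}, hence $\det Q(T)>0$. The normal
is unique by the same lemma. Therefore $K=1/\det Q(T)$ is defined, and it remains to
multiply by $K$ and recall that $\nabla\varphi=D_a\varphi$ on $G$.
\end{proof}

From now on we delete a $\mu$-null set from $G$, so that the theorem holds at every
point of $G$.

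\begin{remark}\label{graph}
At $x\in G$ the number $K(x)$ is also the curvature in the sense of graphs. Choose
coordinates with $x=0$ and $\n(x)=-e_d$, and let $x_d=W(x')$ be the lower boundary of
the closure of $A_r$, where $r=\varphi(x)$. The Legendre transform of $W$ is
$$
W^*(z)=H(r,(z,-1))=\tfrac12\langle Qz,z\rangle+o(|z|^2),\qquad Q=Q(T(x))>0.
$$
Given $\varepsilon\in(0,1)$, take a ball about $0$ on which $W^*$ lies between
$\frac{1\pm\varepsilon}2\langle Qz,z\rangle$. For small $x'$ the concave function
$\langle z,x'\rangle-W^*(z)$ is negative on the boundary of this ball, so its maximum
$W(x')$ is attained inside. Hence
$W(x')=\frac12\langle Q^{-1}x',x'\rangle+o(|x'|^2)$ and $\det D^2_aW(0)=K(x)$.
\end{remark}

\section{Variants of the change of variables formula}

The mapping $S$ inverts $T$ on the set $T(G)$, which has full $\nu$-measure. If $\nu$ is
equivalent to Lebesgue measure on $B_R$, as in the existence theorem of \cite{BoKo},
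then the next two corollaries hold Lebesgue almost everywhere.

\begin{corollary}\label{corH}
{\bf (Change of variables for $H$)}
One has $|D_a\varphi|=1/H_r(T)$ $\mu$-almost everywhere, and for $\nu$-almost all
$y=r\theta$
$$
\rho_1(y)=\rho_0(S(y))\,
\frac{H_r\cdot\det\bigl(H\cdot{\rm Id}+(D^2_\theta)_aH\bigr)}{r^{d-1}} .
$$
\end{corollary}

\begin{proof}
The first claim is contained in \eqref{two}. Insert it in Theorem \ref{thm} at the
point $x=S(y)$, where $y\in T(G)$.
\end{proof}

For $z\in\R^{d-1}$ set $u(z,r)=H(r,(z,-1))$, $w=\sqrt{1+|z|^2}$ and $y=r(z,-1)/w$.

\begin{corollary}
{\bf (Change of variables for $u$)}
For $\nu$-almost all $y$ with $y_d<0$,
$$
u_r\cdot\det(D^2_z)_au=\frac{r^{d-1}}{(1+|z|^2)^{d/2}}\cdot
\frac{\rho_1(y)}{\rho_0\bigl(\nabla_zu,\ \langle z,\nabla_zu\rangle-u\bigr)} .
$$
\end{corollary}

\begin{proof}
Homogeneity gives $u_r=wH_r$, $S(y)=(\nabla_zu,\langle z,\nabla_zu\rangle-u)$ and
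$(D^2_z)_au=w^{-1}P^*Q(y)P$, where $P\colon e_d^\perp\to y^\perp$ is the orthogonal
projection. Since $|\det P|=1/w$, we get $u_r\det(D^2_z)_au=w^{-d}H_r\det Q(y)$. Now
apply Corollary \ref{corH}.
\end{proof}

In the 2009 preprint of \cite{Kol} the exponent $d/2$ appears as $\frac32d-2$. The two
agree for $d=2$. The identity transport, for which $u=rw$, confirms the value $d/2$ in
general.

The introduction of \cite{Kol} also interprets $K|D_a\varphi|\varphi^{d-1}$ as
$\det D_aT$. This is correct whenever $D_aT$ makes sense. We let $D_aT$ denote the
approximate differential. For $T\in BV$ it exists almost everywhere and is the density
of the absolutely continuous part of $DT$.

\begin{proposition}\label{jac}
If $T$ is approximately differentiable on a Borel set $M$, then
$\det D_aT=K|D_a\varphi|\varphi^{d-1}$ $\mu$-almost everywhere on $M$.
\end{proposition}

\begin{proof}
By \cite[3.1.16]{Fed} it suffices to treat a Borel set $E\subset M\cap G$ on which $T$
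agrees with a $C^1$ mapping $\Phi$. Define $\omega_t$ as in the proof of Theorem
\ref{thm}. For $\mu$-almost all $x\in E$, with $T(x)=r\theta$, the point $x$ is a
density point of $E$, and, by Fubini's theorem, $\theta$ is a density point of
$\omega_r$. Then $D_aT(x)=D\Phi(x)$. Differentiating $|\Phi|=\varphi$ along $E$ and
$\Phi(S(r\theta'))=r\theta'$ along $\omega_r$, we find
$$
D\Phi(x)^*\theta=\nabla\varphi(x)=|\nabla\varphi(x)|\,\theta,\qquad
D\Phi(x)\,Q(r\theta)=r\cdot{\rm Id}\ \mbox{ on }\theta^\perp .
$$
So $D\Phi(x)$ is block triangular with respect to $\R\theta\oplus\theta^\perp$, with
diagonal blocks $|\nabla\varphi(x)|$ and $rQ(r\theta)^{-1}$.
\end{proof}

The hypothesis of this proposition is not automatic.

\begin{example}\label{ex}
Let $d=2$, $R=1$, $\theta=(\cos\alpha,\sin\alpha)$, $m_k=2^{2^k}$ and
$$
H=r(1+g),\qquad g(r,\alpha)=\sum_{k\ge1}5^{-k}m_k^{-2}\sin(m_k\alpha)\sin(m_k^2r).
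$$
The functions $H_r$ and $(H+H_{\alpha\alpha})/r$ are continuous with values in
$[\frac12,\frac32]$. Hence $H(r,\cdot)$ are the support functions of a strictly
increasing family of strictly convex $C^2$ bodies $A_r$, and
$S=H\theta+H_\alpha\,\partial_\alpha\theta$ is a homeomorphism of $B_1$ onto $A=A_1$.
It sends $H_r(H+H_{\alpha\alpha})r^{-1}dy$ to Lebesgue measure on $A$. Indeed, this is
classical for the partial sums of $g$, and the corresponding mappings and densities
converge uniformly. After normalizing the measures, $T=S^{-1}$ is thus a Gauss mass
transport whose densities are bounded above and away from zero.

Shifting $r$ by $h_k=\pi/m_k^2$ changes the sign of the $k$-th term of $g$ and leaves the
later terms unchanged. Therefore
$$
\frac{g_\alpha(r+h_k,\alpha)-g_\alpha(r,\alpha)}{h_k}
=-\frac2\pi\,5^{-k}m_k\cos(m_k\alpha)\sin(m_k^2r)+O(\sqrt{m_k}),
$$
and the absolute values of these quotients tend to infinity in measure. Suppose that
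$T$ were approximately differentiable on a set of positive measure. By Proposition
\ref{jac} and the inverse function theorem, $S$ would be Lipschitz on a set of positive
measure. Then $g_\alpha=\langle S,\partial_\alpha\theta\rangle/r$ would be Lipschitz on a
compact set $Z$ of positive measure in the variables $(r,\alpha)$. The quotients would
be bounded on $Z\cap(Z-(h_k,0))$, whose measure tends to that of $Z$, a contradiction.
In particular, $T\notin BV$.
\end{example}

\end{document}
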